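\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hess}{\nabla\overline{\nabla}}

\begin{document}

\centerline{\bf\large CANONICAL METRICS FROM THE K\"AHLER-RICCI FLOW:}
\smallskip
\centerline{\bf\large A SHORT PROOF OF THE SONG-TIAN THEOREM}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Song and Tian on the collapsing of the K\"ahler-Ricci flow when the canonical bundle is semi-ample. A maximum principle on the fibre product of the Iitaka fibration compares the flow with its own time translates and shows that the potentials are Cauchy. The canonical metric is thus produced by the flow, and no degenerate Monge-Amp\`ere equation has to be solved on the canonical model.
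\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Since the work of Cao \cite{Ca}, the K\"ahler-Ricci flow has served as a way of finding canonical metrics. On a compact K\"ahler manifold $(X,\omega_0)$ of dimension $n$, its normalized form is
\begin{equation}\label{flow}
\frac{\partial\omega}{\partial t}=-\ric(\omega)-\omega,\qquad \omega(0)=\omega_0 .
\end{equation}
If $K_X$ is nef and big, the solution tends to a singular K\"ahler-Einstein metric \cite{Ts,TiZh}. In intermediate Kodaira dimension the volume tends to zero. Song and Tian identified the limit in this case, first for surfaces \cite{SoTi1} and then whenever $K_X$ is semi-ample \cite{SoTi2}.

This paper gives a simpler proof of the main theorem of \cite{SoTi2}, called Theorem A there. Let $f:X\to X_{can}$ be the Iitaka fibration, with fibres $X_y$. Write $X_{can}^\circ$ for the set of smooth points of $X_{can}$ over which $f$ is a submersion, $\omega_{WP}$ for the Weil-Petersson form on this set, and $R$ for the scalar curvature of $\omega(t)$.

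\begin{theoremA}[Song-Tian]
Let $X$ be a projective manifold of dimension $n$ with $K_X$ semi-ample and $0<\kappa=\dim X_{can}<n$. For every K\"ahler metric $\omega_0$, the solution of \eqref{flow} exists on $[0,\infty)$ and has the following properties.
\begin{enumerate}
\item There is a closed positive $(1,1)$-current $\omega_{can}$ on $X_{can}$, with continuous local potentials and independent of $\omega_0$, such that $\omega(t)\to f^*\omega_{can}\in-2\pi c_1(X)$ as currents.
\item On $X_{can}^\circ$ this current is a smooth K\"ahler metric, and
$$\ric(\omega_{can})=-\omega_{can}+\omega_{WP}.$$
\item For each compact $K\subset X_{can}^\circ$ there is $C_K$ such that, for all $t\ge0$,
$$\|R(t)\|_{L^\infty(X)}+e^{(n-\kappa)t}\sup_{y\in K}\big\|\omega(t)^{n-\kappa}|_{X_y}\big\|_{L^\infty(X_y,\omega_0)}\le C_K .$$
\end{enumerate}
\end{theoremA}

In \cite{SoTi2} the scalar curvature is bounded only over $K$. The bound on all of $X$ is the later theorem of \cite{SoTi3}, which is also proved below.

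The existing proofs \cite{SoTi2,To,EGZ3} begin by constructing $\omega_{can}$. One shows that a pushforward measure has $L^{1+\eps}$ density and solves a degenerate Monge-Amp\`ere equation by pluripotential theory \cite{Ko,EGZ1,DiZh}. Smoothness comes from a Laplacian estimate on a resolution of $X_{can}$, which requires control of the density near the singular fibres. The flow is then bounded by the estimate of \cite{DePa,EGZ2} and trapped between two barriers built from the solution. The finer convergence theorems of \cite{TWY,HLT,LTZ} take this construction of $\omega_{can}$ as given.

We reverse the order. The main step, Proposition \ref{cauchy}, compares the potential at two late times and at two points of the same fibre. It involves only smooth functions, and it shows at once that the limit exists and is defined on the base. The Schwarz lemma, which is needed for part 3 in any case, makes the limit equation uniformly elliptic, so that smoothness becomes a local matter. The $L^{1+\eps}$ estimate, the degenerate existence theorem, the resolution and the Laplacian estimate all drop out. We never need to know how the pushforward measure degenerates. In addition, one elementary lemma gives both the uniform bound and the continuity of the potential, and one linear combination of Bernstein type replaces the two estimates of Cheng-Yau type in \cite{SoTi2,SoTi3}. The results used without proof are general ones and are stated in Section 2.

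The comparison on the fibre product appears to be new, although doubling the variables is familiar from viscosity theory. The other devices are borrowed. The scalar reduction, the semi-flat correction, the parabolic Schwarz lemma and the evolution equations come from \cite{SoTi1,SoTi2,SoTi3}, and the logarithmic weight from Tsuji \cite{Ts}. The lower bound for $R$ is used to control the time derivative of the potential in \cite{TWY}. Lemma \ref{stab} is a stability estimate of Ko\l odziej type, known in substance \cite{Ko,DePa,EGZ2}; its proof here is a pared-down form of the auxiliary equation method of Guo, Phong and Tong \cite{GPT} (see also \cite{FGS}). Continuity is deduced from stability and approximation as in \cite{EGZ1,CGZ}. Viscosity methods were applied to this flow in \cite{EGZ3}. We pass to the limit by Evans's perturbed test functions \cite{Ev}, and we extend the Monge-Amp\`ere operator to a uniformly elliptic one as in Wang \cite{Wa}, who credits the idea to Savin.

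\section{Preliminaries}

\subsection{Semi-ample fibrations}

Put $Y=X_{can}$, $Y^\circ=X_{can}^\circ$, $X^\circ=f^{-1}(Y^\circ)$ and $m=n-\kappa$. For $\ell$ large and divisible, $f$ is given by a basis $\sigma_0,\dots,\sigma_N$ of $H^0(X,\ell K_X)$. Its fibres are connected, its image $Y\subset\mathbf{CP}^N$ is normal \cite[Theorem 2.1.27]{La}, and $Y\setminus Y^\circ$ is a proper algebraic subset. Set
$$\chi=\frac1\ell\,\ddbar\log|z|^2\ \text{ on }\mathbf{CP}^N,\qquad
\Omega=c_0\Big(\sum_j|\sigma_j|^2\Big)^{1/\ell}\ \text{ on }X,$$
with $c_0$ chosen so that the volume form $\Omega$ has mass one. Restrictions and pullbacks of $\chi$ are still called $\chi$. On $X$ we have $\ddbar\log\Omega=\chi\in-2\pi c_1(X)$ and $\chi^{\kappa+1}=0$.

Choose homogeneous polynomials $P_i$ of a common degree $d$ that cut out $Y\setminus Y^\circ$, scaled so that $\sum|P_i|^2\le|z|^{2d}$. Let $\beta=\frac1{\ell d}\log(\sum|P_i|^2/|z|^{2d})$. Then $\beta:Y\to[-\infty,0]$ is continuous, equals $-\infty$ exactly on $Y\setminus Y^\circ$, and is smooth on $Y^\circ$ with
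\begin{equation}\label{beta}
\chi+\ddbar\beta\ge0 .
\end{equation}

\subsection{Results from the literature}

By Tian and Zhang \cite{TiZh}, the flow \eqref{flow} has a smooth solution for all time when $K_X$ is nef. As in \cite{SoTi2}, we start from this fact. We also use the following three theorems.

\begin{theorem}[\cite{Ya1}; {\cite[Proposition 2.1]{Ti}}]\label{yau}
Let $(M,\theta)$ be a compact connected K\"ahler manifold of dimension $p$.
\begin{enumerate}
\item Every smooth positive volume form of mass $\int_M\theta^p$ equals $(\theta+\ddbar v)^p$ for a smooth $v$ with $\theta+\ddbar v>0$, unique up to a constant.
\item There are $\alpha,C>0$ such that $\int_Me^{-\alpha(v-\sup v)}\theta^p\le C$ for all smooth $v$ with $\theta+\ddbar v\ge0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Proposition 4.10, Theorems 6.6 and 8.1]{CC}}]\label{ek}
Let $F$ be a concave, uniformly elliptic function on real symmetric matrices. Let $v$ be a continuous viscosity solution of $F(D^2v)=k$ in a ball, with $k$ continuous. Then $v$ is locally H\"older continuous. If $k$ is locally H\"older continuous, then $v$ is locally $C^{2,\gamma}$ for some $\gamma>0$.
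\end{theorem}

\begin{theorem}[{\cite[Th\'eor\`eme 1.7]{De}; \cite[Corollary C]{CGZ}}]\label{approx}
Let $Y\subset\mathbf{CP}^N$ be a normal variety, and let $v$ be a bounded $\chi$-plurisubharmonic function on a dense Zariski open subset of $Y_{reg}$. The extension of $v$ to $Y$ by upper limits is $\chi$-plurisubharmonic. On $Y$ it is the pointwise limit of a decreasing sequence of smooth $\chi$-plurisubharmonic functions on $\mathbf{CP}^N$.
\end{theorem}

\subsection{The semi-flat form and the Weil-Petersson form}

The fibre integral $f_*\Omega$ is a smooth positive volume form on $Y^\circ$. Dividing $\Omega$ by it gives a volume form of mass one on each $X_y$, $y\in Y^\circ$. The number $V_0=\int_{X_y}\omega_0^m$ does not depend on $y$. Applying Theorem \ref{yau}(1) on each fibre, we get a function $\rho$ on $X^\circ$ with $\int_{X_y}\rho\,\omega_0^m=0$ such that $\omega_{SF}=\omega_0+\ddbar\rho$ is positive on the fibres and
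\begin{equation}\label{sf}
\Omega=\binom n\kappa f^*\mu\wedge\omega_{SF}^m,\qquad\text{where }\ \mu=\frac{f_*\Omega}{\binom n\kappa V_0}.
\end{equation}
By the implicit function theorem, $\rho$ is smooth on $X^\circ$.

Take a coordinate ball in $Y^\circ$ on which, say, $z_0\ne0$, and write $\sigma_0=\Psi\otimes(dy_1\wedge\dots\wedge dy_\kappa)^{\ell}$ over it. Then $\Psi$ is a holomorphic trivialization of $\ell K_{X/Y}$. The Weil-Petersson form is the curvature of the fibrewise $L^2$ metric:
$$\omega_{WP}=-\ddbar\log\int_{X_y}|\Psi|^{2/\ell}.$$
The density of $\mu$ in these coordinates is a constant times $(|z|^2/|z_0|^2)^{1/\ell}\int_{X_y}|\Psi|^{2/\ell}$. Hence
\begin{equation}\label{wp}
\ddbar\log\mu=\chi-\omega_{WP}.
\end{equation}

\section{The K\"ahler-Ricci flow}

\subsection{Reduction to a scalar equation}

Let $\omega=\omega(t)$ solve \eqref{flow}. Define $\omega_t$, $u$ and $\varphi$ by
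$$\omega_t=(1-e^{-t})\chi+e^{-t}\omega_0,\qquad
u=\log\frac{e^{mt}\omega^n}{\Omega},\qquad
\dot\varphi+\varphi=u,\quad\varphi(0)=0 .$$
Then $\ric(\omega)=-\chi-\ddbar u$. It follows that $\omega-\omega_t-\ddbar\varphi$ is annihilated by $\partial_t+1$. It vanishes at $t=0$, so $\omega=\omega_t+\ddbar\varphi$. With $\Box=\partial_t-\Delta_\omega$ and $T=\tr_\omega\chi$, we have
\begin{equation}\label{evol}
\dot u=-R-\kappa,\qquad \Box u=T-\kappa,\qquad
\Box\varphi=\dot\varphi-n+\tr_\omega\omega_t,\qquad \Box R=|\ric|^2+R .
\end{equation}
Norms are taken with respect to $\omega$. The letters $c$ and $C$ denote positive constants independent of $t$, which may change from line to line.

\subsection{Estimates and convergence}

\noindent{\it Step 1.} {\bf Bounds for the potential and the volume form}

\medskip

Since $\Box R\ge R^2/n+R$, the maximum principle gives $R\ge-C$. So $\ddot\varphi+\dot\varphi=\dot u\le C$, and integration gives $\dot\varphi\le C$. At a spatial maximum of $\varphi$ we have $\dot\varphi+\varphi\le\log(e^{mt}\omega_t^n/\Omega)\le C$, because $\chi^{\kappa+1}=0$. Hence $\varphi\le C$ and $u\le C$. On the other hand,
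$$\int_Xe^u\Omega=e^{mt}\int_X\omega_t^n\ge e^{-\kappa t}\int_X\omega_0^n+(1-e^{-t})^\kappa\int_X\chi^\kappa\wedge\omega_0^m\ge c .$$
Writing $V_t=\int_X\omega_t^n$, we conclude that, for a constant $A$,
\begin{equation}\label{upper}
\sup_X\varphi(t)\ge\sup_Xu(t)-C\ge-C,\qquad \omega^n\le AV_t\,\Omega .
\end{equation}
As $\omega_t\le\chi+\omega_0$, Theorem \ref{yau}(2) gives, uniformly in $t$,
\begin{equation}\label{tail}
\Omega\{v\le\sup v-r\}\le Ce^{-\alpha r}\qquad\text{for all smooth $v$ with }\omega_t+\ddbar v\ge0 .
\end{equation}

\begin{lemma}\label{stab}
For all $B,\eps>0$ there is $\delta>0$, independent of $t$, with the following property. If $h\in C^\infty(X)$ satisfies $\omega_t+\ddbar h\ge0$, $\sup h-\inf h\le B$ and $\Omega\{\varphi(t)\le h\}<\delta$, then $\varphi(t)\ge h-\eps$ on $X$.
\end{lemma}

\begin{proof}
Let $E_s=\{\varphi\le h-s\}$. Suppose that $\Omega(E_s)<b\le1/A$, and put $\lambda=(Ab)^{1/n}\le1$. As $E_s$ is compact, there is a smooth $G>0$ with $\int_XG\,\Omega=1$ and $G>1/b$ on $E_s$. By Theorem \ref{yau}(1), solve
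$$(\omega_t+\ddbar v)^n=V_t\,G\,\Omega,\qquad\sup v=0 .$$
At a minimum point of $\varphi-(1-\lambda)h-\lambda v$ we have $\omega\ge\lambda(\omega_t+\ddbar v)$. By \eqref{upper}, $G\le A\lambda^{-n}=1/b$ there, so this point is not in $E_s$. Comparing any other point with it gives
$$\varphi-h>-s-\lambda B+\lambda v\quad\text{on }X .$$
Thus $E_{s+\lambda(B+r)}\subset\{v\le-r\}$. Take $r=b^{-1/(2n)}$ and use \eqref{tail}. If $b$ is smaller than a constant independent of $t$, $h$ and $s$, we obtain
$$\Omega(E_s)<b\quad\Longrightarrow\quad\Omega\big(E_{s+Lb^{1/(2n)}}\big)<b/2,\qquad L=A^{1/n}(B+1).$$
Iterate this, starting from $s=0$ and $b=\delta$. For small $\delta$ the total increment $L\sum_{j\ge0}(2^{-j}\delta)^{1/(2n)}$ is less than $\eps$. Then $\Omega(E_\eps)=0$, so the open set $\{\varphi<h-\eps\}$ is empty.
\end{proof}

\begin{proposition}\label{c0}
We have $|\varphi|+|\dot\varphi|+|u|\le C$ on $[0,\infty)\times X$.
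\end{proposition}

\begin{proof}
By \eqref{upper} and \eqref{tail}, $\Omega\{\varphi\le-r\}\le Ce^{-\alpha r}$. Lemma \ref{stab}, with $h=-r$ and $r$ large, gives $\varphi\ge-C$. Since $\dot u\le C$,
$$u(t)+C\ge\int_t^{t+1}u\,ds=\varphi(t+1)-\varphi(t)+\int_t^{t+1}\varphi\,ds\ge-C .$$
The upper bounds are already known, and $\dot\varphi=u-\varphi$.
\end{proof}

\noindent{\it Step 2.} {\bf The Schwarz lemma and collapsing of the fibres}

\medskip

The Chern-Lu formula (see \cite{Ya2}) for $f:(X,\omega)\to(\mathbf{CP}^N,\chi)$ gives $\Delta T\ge|\nabla\partial f|^2+\langle\ric,\chi\rangle-CT^2$, while \eqref{flow} gives $\dot T=\langle\ric,\chi\rangle+T$. Together with the Cauchy-Schwarz inequality for $T=|\partial f|^2$, this yields
\begin{equation}\label{cl}
\Box T\le T+C_1T^2-|\nabla\partial f|^2,\qquad|\nabla T|^2\le T\,|\nabla\partial f|^2 .
\end{equation}
So $\Box\log T\le1+C_1T$ where $T>0$. For $t\ge1$ we have $\omega_t\ge\chi/2$, and \eqref{evol} and Proposition \ref{c0} give
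$$\Box\big(\log T-2(C_1+1)\varphi\big)\le C-T .$$
By the maximum principle $T\le C$. Hence
\begin{equation}\label{schwarz}
\omega\ge c\chi\quad\text{on }[0,\infty)\times X .
\end{equation}
For $y$ in a compact set $K\subset Y^\circ$ it follows that
\begin{equation}\label{fibre}
\frac{\omega^m|_{X_y}}{\omega_0^m|_{X_y}}
=\frac{\omega^m\wedge\chi^\kappa}{\omega_0^m\wedge\chi^\kappa}
\le\frac{C\,\omega^n}{\omega_0^m\wedge\chi^\kappa}\le C_Ke^{-mt}.
\end{equation}

\medskip
\noindent{\it Step 3.} {\bf The scalar curvature}

\begin{proposition}\label{scalar}
We have $|R|\le C$ on $[0,\infty)\times X$.
\end{proposition}

\begin{proof}
Only the upper bound remains. Since $\ric=-\chi-\ddbar u$ and $T\le C$, we have $|\ric|\le|\hess u|+C$. From \eqref{evol}, \eqref{cl}, the bounds on $u$ and $T$, and Bochner's formula,
\begin{align*}
\Box R&\le2|\hess u|^2+C,\\
\Box|\nabla u|^2&=|\nabla u|^2+2\operatorname{Re}\langle\nabla T,\nabla u\rangle-|\nabla\nabla u|^2-|\hess u|^2
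\le2|\nabla u|^2+|\nabla T|^2-|\hess u|^2,\\
\Box u^2&\le C-2|\nabla u|^2,\\
\Box T&\le C-c_1|\nabla T|^2
\end{align*}
for some $c_1>0$. Therefore $Q=R+3|\nabla u|^2+5u^2+3T/c_1$ satisfies
$$\Box Q\le C-|\hess u|^2-4|\nabla u|^2\le C'-Q,$$
where the last step uses $R\le|\hess u|^2+C$. The maximum principle gives $R\le Q\le C$.
\end{proof}

Together with \eqref{fibre}, this proves part 3 of Theorem A.

\bigskip
\noindent{\it Step 4.} {\bf Comparison on the fibre product}

\medskip

We regard real $(1,1)$-forms as Hermitian quadratic forms on $(1,0)$-vectors. Let $x\in X^\circ$ and $y=f(x)$. If $\theta$ is such a form at $x$ and is positive on $\ker df$, its \emph{horizontal part} is
$$\theta_H(\xi)=\min\{\theta(\zeta):\ \zeta\in T_xX,\ df(\zeta)=\xi\},\qquad\xi\in T_yY .$$
The minimum is attained at the lift of $\xi$ that is $\theta$-orthogonal to $\ker df$. So $\theta_H$ is a Hermitian form on $T_yY$, depending continuously on $x$ and $\theta$. By \eqref{schwarz}, $\omega_H\ge c\chi$. On $X^\circ$ define
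\begin{equation}\label{w}
w=\varphi-e^{-t}\rho,\qquad\text{so that}\qquad\dot w+w=u .
\end{equation}

\begin{lemma}\label{point}
Let $K\subset Y^\circ$ be compact, $y\in K$, $x\in X_y$ and $t\ge0$.
\begin{enumerate}
\item If $w(t)|_{X_y}$ has a maximum at $x$, then $e^u\mu\le\omega_H^\kappa$ at $(t,x)$. If it has a minimum at $x$, then $e^u\mu\ge\omega_H^\kappa$.
\item Every $\xi\in T_yY$ has a lift $\zeta\in T_xX$ with
$$\big|(\chi+\ddbar w)(\zeta)-\omega_H(\xi)\big|\le C_Ke^{-t}\chi(\xi).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=\omega_{SF}-\chi$. Then $\chi+\ddbar w=\omega-e^{-t}\theta$.

(1) Splitting $T_xX$ into $\ker df$ and its $\omega$-orthogonal complement gives $\omega^n=\binom n\kappa f^*\omega_H^\kappa\wedge\omega^m$. Dividing by \eqref{sf},
$$e^u=\frac{\omega_H^\kappa}{\mu}\cdot\frac{(e^t\omega|_{X_y})^m}{(\omega_{SF}|_{X_y})^m}.$$
On the fibre, $e^t\omega=\omega_{SF}+e^t\ddbar w$. So the last factor is at most $1$ at a maximum and at least $1$ at a minimum.

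(2) On the lift that minimizes $\omega$, the value of $\omega-e^{-t}\theta$ is at most $\omega_H(\xi)-e^{-t}\theta_H(\xi)$. On the lift that minimizes $\theta$, it is at least this number. Equality therefore holds for some lift on the segment between the two. By compactness, $|\theta_H(\xi)|\le C_K\chi(\xi)$.
\end{proof}

\begin{proposition}\label{cauchy}
There is $C$ with the following property. For each $\eps\in(0,\frac14)$ there is $t_\eps$ such that
$$|\varphi(t,x)-\varphi(t',x')|\le\eps\,\big(C-\beta(y)\big)$$
whenever $t,t'\ge t_\eps$ and $f(x)=f(x')=y\in Y^\circ$.
\end{proposition}

\begin{proof}
Let $M=1+\sup|\varphi|$. By Proposition \ref{c0} there is $C_2>0$, independent of $\eps$, such that
\begin{equation}\label{c2}
\kappa\log(1-2\eps)+2\eps\inf u>-C_2\eps .
\end{equation}
The set $K=\{\eps\beta\ge-2M\}$ is compact in $Y^\circ$, and the assertion is trivial for $y\notin K$. Choose $t_0\ge0$ so that $e^{-t_0}|\rho|\le\eps$ on $f^{-1}(K)$ and $2C_Ke^{-t_0}\le\eps$, with $C_K$ from Lemma \ref{point}. Then $|w|\le M$ on $f^{-1}(K)$ for $t\ge t_0$.

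The fibre product $Z=\{(x,x')\in X^\circ\times X^\circ:f(x)=f(x')\}$ is a complex manifold. Its tangent vectors are the pairs $(\zeta,\zeta')$ that lift a common vector. Let $Z_K$ be the compact part of $Z$ lying over $K$. Fix any $a,b\ge t_0$, put $S=\log(1/\eps)$, and define on $[0,S]\times Z_K$
$$\Phi(s,x,x')=w(a+s,x)-(1-2\eps)\,w(b+s,x')-\eps\beta(y).$$
Below, unprimed quantities are evaluated at $(a+s,x)$ and primed ones at $(b+s,x')$. Note that
\begin{equation}\label{crude}
\Phi\ge-2M-\eps\beta\ge-2M .
\end{equation}

Suppose that $e^s(\Phi+C_2\eps)$ attains a negative minimum at a point with $s>0$. At this point
\begin{equation}\label{time}
\partial_s\Phi+\Phi\le-C_2\eps .
\end{equation}
Also $\Phi<0$, so $\eps\beta>-2M$ by \eqref{crude}. Thus $(x,x')$ is an interior minimum point of $\Phi(s,\cdot)$ on $Z_K$. Given $\xi\in T_yY$, choose lifts $\zeta$ at $x$ and $\zeta'$ at $x'$ by Lemma \ref{point}(2). Since $\ddbar\Phi$ is nonnegative on the vector $(\zeta,\zeta')$, \eqref{beta} gives
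$$(\chi+\ddbar w)(\zeta)-(1-2\eps)(\chi+\ddbar w')(\zeta')\ge\eps(2\chi+\ddbar\beta)(\xi)\ge\eps\chi(\xi).$$
The right side absorbs the two errors in Lemma \ref{point}(2). Hence $\omega_H\ge(1-2\eps)\,\omega_H'$.

The points $x$ and $x'$ can be moved independently in $X_y$. So $x$ minimizes $w(a+s)$ on $X_y$, and $x'$ maximizes $w(b+s)$ on $X_y$. By Lemma \ref{point}(1),
$$e^u\mu\ \ge\ \omega_H^\kappa\ \ge\ (1-2\eps)^\kappa(\omega_H')^\kappa\ \ge\ (1-2\eps)^\kappa e^{u'}\mu .$$
Now \eqref{w} and \eqref{c2} give
$$\partial_s\Phi+\Phi=u-(1-2\eps)u'-\eps\beta\ge\kappa\log(1-2\eps)+2\eps u'>-C_2\eps,$$
which contradicts \eqref{time}.

A negative minimum can therefore occur only at $s=0$, and \eqref{crude} gives $e^s(\Phi+C_2\eps)\ge-2M$ everywhere. At $s=S$ this says $\Phi\ge-(C_2+2M)\eps$. Since $|w'|\le M$ and $|w-\varphi|\le\eps$ at both points,
$$\varphi(a+S,x)-\varphi(b+S,x')\ge\eps\beta(y)-(C_2+4M+2)\eps .$$
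Take $t_\eps=t_0+S$. The opposite bound follows by exchanging $(t,x)$ and $(t',x')$.
\end{proof}

\begin{corollary}\label{limit}
There is a bounded continuous function $\varphi_\infty$ on $Y^\circ$ such that $\varphi(t)$ and $w(t)$ converge to $f^*\varphi_\infty$ locally uniformly on $X^\circ$. Moreover $\varphi(t)\to f^*\varphi_\infty$ in $L^1(X)$.
\end{corollary}

\begin{proof}
Taking $x=x'$ in Proposition \ref{cauchy} shows that $\varphi(t)$ is locally uniformly Cauchy. Taking $t=t'$ shows that the limit is constant on the fibres. The last claim follows by bounded convergence.
\end{proof}

\section{The canonical metric}

\subsection{Regularity and the generalized K\"ahler-Einstein equation}

In this subsection $c$ is the constant in \eqref{schwarz}.

\begin{lemma}\label{visc}
Let $h$ be a $C^2$ function near $y_0\in Y^\circ$.
\begin{enumerate}
\item If $\varphi_\infty-h$ has a local maximum at $y_0$, then $\chi+\ddbar h\ge c\chi$ and $(\chi+\ddbar h)^\kappa\ge e^{\varphi_\infty}\mu$ at $y_0$.
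\item If $\varphi_\infty-h$ has a local minimum at $y_0$, then there is a $(1,1)$-form $\eta\ge\chi+\ddbar h$ at $y_0$ with $\eta\ge c\chi$ and $\eta^\kappa\le e^{\varphi_\infty}\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding $\pm|y-y_0|^4$ to $h$, we may assume that the extremum is strict on a closed coordinate ball $K$ centred at $y_0$.

(1) Let $(t_j,x_j)$ maximize $w-f^*h-(t-j)^2$ on $[j-1,j+1]\times f^{-1}(K)$. By Corollary \ref{limit}, $t_j-j\to0$ and $f(x_j)\to y_0$. So for large $j$ the maximum is interior. There $\dot w=2(t_j-j)\to0$, and hence $u=\dot w+w\to\varphi_\infty(y_0)$. Also $\ddbar w\le f^*\ddbar h$, and $x_j$ maximizes $w(t_j)$ on its fibre. By Lemma \ref{point}, at $(t_j,x_j)$,
$$c\chi\le\omega_H\le\chi+\ddbar h+C_Ke^{-t_j}\chi,\qquad\omega_H^\kappa\ge e^u\mu .$$
Let $j\to\infty$.

(2) In the same way, at minimum points of $w-f^*h+(t-j)^2$ we have $u\to\varphi_\infty(y_0)$ and
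$$\omega_H\ge\chi+\ddbar h-C_Ke^{-t_j}\chi,\qquad\omega_H\ge c\chi,\qquad\omega_H^\kappa\le e^u\mu .$$
The last two inequalities bound the forms $\omega_H$. Take for $\eta$ a subsequential limit.
\end{proof}

\begin{proposition}\label{smooth}
The function $\varphi_\infty$ is smooth on $Y^\circ$, and $\omega_{can}=\chi+\ddbar\varphi_\infty$ is a K\"ahler metric there with
\begin{equation}\label{ma}
\omega_{can}^\kappa=e^{\varphi_\infty}\mu .
\end{equation}
\end{proposition}

\begin{proof}
Work in a coordinate ball $U\Subset Y^\circ$ with $\chi=\ddbar g$. Identify $(1,1)$-forms with Hermitian matrices, and define the smooth function $k$ by $\eta^\kappa/\mu=e^{-k}\det\eta$. There is $\Lambda\ge1$ such that, at any point of $U$, the conditions $\eta\ge c\chi$ and $\log\det\eta\le\varphi_\infty+k$ imply $\Lambda^{-1}I\le\eta\le\Lambda I$. For any Hermitian $\eta$ put
$$F(\eta)=\min_{\Lambda^{-1}I\le P\le\Lambda I}\big(\tr(P\eta)-\log\det P-\kappa\big).$$
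The operator $v\mapsto F(v_{i\bar j})$ is a minimum of affine operators with common ellipticity constants. So it is concave and uniformly elliptic in the real Hessian of $v$. For $\eta>0$, the inequality $\tr(P\eta)-\kappa\ge\log\det(P\eta)$ gives $F(\eta)\ge\log\det\eta$. Equality holds if $\Lambda^{-1}I\le\eta\le\Lambda I$, as one sees by taking $P=\eta^{-1}$.

In case (1) of Lemma \ref{visc} we therefore have $F(\chi+\ddbar h)\ge\varphi_\infty+k$ at $y_0$. In case (2),
$$F(\chi+\ddbar h)\le F(\eta)=\log\det\eta\le\varphi_\infty+k .$$
This means that $v=g+\varphi_\infty$ is a viscosity solution of $F(v_{i\bar j})=\varphi_\infty+k$. By Theorem \ref{ek}, $\varphi_\infty$ is locally H\"older continuous, and then locally $C^{2,\gamma}$. We may now take $h=\varphi_\infty$ in both parts of Lemma \ref{visc}. This gives $\omega_{can}\ge c\chi$ and \eqref{ma}. Schauder theory applied to \eqref{ma} gives smoothness.
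\end{proof}

By \eqref{ma} and \eqref{wp},
$$\ric(\omega_{can})=-\ddbar\varphi_\infty-\chi+\omega_{WP}=-\omega_{can}+\omega_{WP},$$
which is part 2 of Theorem A.

\subsection{Continuity and uniqueness}

Extend $\varphi_\infty$ to $Y$ by upper limits. By Theorem \ref{approx}, $\omega_{can}=\chi+\ddbar\varphi_\infty$ is a closed positive current on $Y$. By Corollary \ref{limit},
$$\omega(t)=\omega_t+\ddbar\varphi(t)\longrightarrow\chi+\ddbar f^*\varphi_\infty=f^*\omega_{can}\in-2\pi c_1(X)$$
as currents on $X$.

\begin{proposition}\label{cont}
The function $\varphi_\infty$ is continuous on $Y$.
\end{proposition}

\begin{proof}
Let $h_j$ be the smooth functions decreasing to $\varphi_\infty$ given by Theorem \ref{approx}. On $Y$ they lie between $\inf\varphi_\infty$ and $\sup h_1$, so their oscillations have a common bound $B$. Given $\eps>0$, take $\delta$ from Lemma \ref{stab}, and fix $j$ with $\Omega\{f^*\varphi_\infty\le f^*h_j-\eps\}<\delta$.

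The function $h=(1-e^{-t})f^*h_j-\eps$ has oscillation at most $B$ and satisfies $\omega_t+\ddbar h\ge0$. Since $\varphi(t)\to f^*\varphi_\infty$ almost everywhere, Fatou's lemma gives $\Omega\{\varphi(t)\le h\}<\delta$ for large $t$. So $\varphi(t)\ge h-\eps$ by Lemma \ref{stab}. Letting $t\to\infty$, we get
$$h_j-2\eps\le\varphi_\infty\le h_j$$
on $Y^\circ$, and hence on $Y$. Thus $\varphi_\infty$ is a uniform limit of continuous functions.
\end{proof}

\begin{proposition}\label{unique}
The current $\omega_{can}$ does not depend on $\omega_0$.
\end{proposition}

\begin{proof}
Changing $\omega_0$ multiplies $\mu$ by a constant, which can be absorbed by adding a constant to $\varphi_\infty$. By Proposition \ref{cont}, it suffices to show that two bounded smooth solutions $\varphi_1,\varphi_2$ of \eqref{ma} on $Y^\circ$, with $\chi+\ddbar\varphi_i>0$, agree.

For $0<\eps<1$, the function $\varphi_1-(1-\eps)\varphi_2-\eps\beta$ attains its minimum on $Y^\circ$. At a minimum point, \eqref{beta} gives $\chi+\ddbar\varphi_1\ge(1-\eps)(\chi+\ddbar\varphi_2)$, so $\varphi_1\ge\varphi_2+\kappa\log(1-\eps)$ there. The minimum is thus at least $\kappa\log(1-\eps)+\eps\inf\varphi_2$. Letting $\eps\to0$ gives $\varphi_1\ge\varphi_2$, and equality follows by symmetry.
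\end{proof}

The same argument identifies $\omega_{can}$ with the metric constructed in \cite{SoTi2}. Propositions \ref{cont} and \ref{unique} finish the proof of part 1, and with it the proof of Theorem A.

\begin{thebibliography}{SoTi3}
\small

\bibitem[CC]{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, AMS Colloquium Publications 43, 1995.

\bibitem[Ca]{Ca} H.-D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985).

\bibitem[CGZ]{CGZ} D. Coman, V. Guedj and A. Zeriahi, \emph{Extension of plurisubharmonic functions with growth control}, J. Reine Angew. Math. 676 (2013); arXiv:1007.0262.

\bibitem[De]{De} J.-P. Demailly, \emph{Mesures de Monge-Amp\`ere et caract\'erisation g\'eom\'etrique des vari\'et\'es alg\'ebriques affines}, M\'em. Soc. Math. France 19 (1985).

\bibitem[DePa]{DePa} J.-P. Demailly and N. Pali, \emph{Degenerate complex Monge-Amp\`ere equations over compact K\"ahler manifolds}, Internat. J. Math. 21 (2010).

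\bibitem[DiZh]{DiZh} S. Dinew and Z. Zhang, \emph{On stability and continuity of bounded solutions of degenerate complex Monge-Amp\`ere equations over compact K\"ahler manifolds}, Adv. Math. 225 (2010).

\bibitem[Ev]{Ev} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989).

\bibitem[EGZ1]{EGZ1} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Singular K\"ahler-Einstein metrics}, J. Amer. Math. Soc. 22 (2009).

\bibitem[EGZ2]{EGZ2} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{A priori $L^\infty$-estimates for degenerate complex Monge-Amp\`ere equations}, Int. Math. Res. Not. (2008); arXiv:0712.3743.

\bibitem[EGZ3]{EGZ3} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Convergence of weak K\"ahler-Ricci flows on minimal models of positive Kodaira dimension}, Comm. Math. Phys. 357 (2018); arXiv:1604.07001.

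\bibitem[FGS]{FGS} X. Fu, B. Guo and J. Song, \emph{Geometric estimates for complex Monge-Amp\`ere equations}, J. Reine Angew. Math. 765 (2020).

\bibitem[GPT]{GPT} B. Guo, D. H. Phong and F. Tong, \emph{On $L^\infty$ estimates for complex Monge-Amp\`ere equations}, Ann. of Math. 198 (2023); and \emph{Stability estimates for the complex Monge-Amp\`ere and Hessian equations}, arXiv:2106.03913.

\bibitem[HLT]{HLT} H.-J. Hein, M.-C. Lee and V. Tosatti, \emph{Collapsing immortal K\"ahler-Ricci flows}, arXiv:2405.04208.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LTZ]{LTZ} M.-C. Lee, V. Tosatti and J. Zhang, \emph{Gromov-Hausdorff limits of immortal K\"ahler-Ricci flows}, arXiv:2602.19913.

\bibitem[SoTi1]{SoTi1} J. Song and G. Tian, \emph{The K\"ahler-Ricci flow on surfaces of positive Kodaira dimension}, Invent. Math. 170 (2007).

\bibitem[SoTi2]{SoTi2} J. Song and G. Tian, \emph{Canonical measures and K\"ahler-Ricci flow}, J. Amer. Math. Soc. 25 (2012).

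\bibitem[SoTi3]{SoTi3} J. Song and G. Tian, \emph{Bounding scalar curvature for global solutions of the K\"ahler-Ricci flow}, Amer. J. Math. 138 (2016); arXiv:1111.5681.

\bibitem[Ti]{Ti} G. Tian, \emph{On K\"ahler-Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. 89 (1987).

\bibitem[TiZh]{TiZh} G. Tian and Z. Zhang, \emph{On the K\"ahler-Ricci flow on projective manifolds of general type}, Chinese Ann. Math. Ser. B 27 (2006).

\bibitem[To]{To} V. Tosatti, \emph{KAWA lecture notes on the K\"ahler-Ricci flow}, Ann. Fac. Sci. Toulouse Math. 27 (2018); arXiv:1508.04823.

\bibitem[TWY]{TWY} V. Tosatti, B. Weinkove and X. Yang, \emph{The K\"ahler-Ricci flow, Ricci-flat metrics and collapsing limits}, Amer. J. Math. 140 (2018); arXiv:1408.0161.

\bibitem[Ts]{Ts} H. Tsuji, \emph{Existence and degeneration of K\"ahler-Einstein metrics on minimal algebraic varieties of general type}, Math. Ann. 281 (1988).

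\bibitem[Wa]{Wa} Y. Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge-Amp\`ere equations}, Math. Res. Lett. 19 (2012); arXiv:1111.0902.

\bibitem[Ya1]{Ya1} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).

\bibitem[Ya2]{Ya2} S.-T. Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. 100 (1978).

\end{thebibliography}

\end{document}
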